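# Modified diagonals and compact support in the homology of big mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmer and Wu proved that, with field coefficients, every compactly supported homology class of positive degree dies in the mapping class group of the Loch Ness monster surface. They also treated the same question for most other infinite-type surfaces. We give a short proof in which the vanishing comes from a single inclusion–exclusion identity, with no induction and no Künneth formula. The proof works for arbitrary coefficients, which settles the integral case that they left open.

## Introduction

Let $L$ be the Loch Ness monster, the one-ended surface of infinite genus. The group $\mathrm{Map}_c(L)$ of compactly supported mapping classes is the stable mapping class group, and by Madsen and Weiss [MW] its rational cohomology is polynomial on the Miller–Morita–Mumford classes. Palmer and Wu [PW, Theorem A] showed that, over a field, none of its homology in positive degrees survives in the full group $\mathrm{Map}(L)$. Their method does not decide what happens over $\mathbb Z$.

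Throughout, $A$ is an arbitrary abelian group with trivial action, and all vanishing and non-vanishing statements refer to positive degrees.

**Theorem A.** *The inclusion $\mathrm{Map}_c(L)\subset \mathrm{Map}(L)$ induces the zero map on $H_*(-;A)$.*

The idea is visible in degree 2. Three homomorphisms $f_0,f_1,f_2$ with commuting images always satisfy
$$(f_0)_*=\big[(f_0f_1)_*-(f_1)_*\big]+\big[(f_0f_2)_*-(f_2)_*\big]-\big[(f_0f_1f_2)_*-(f_1f_2)_*\big]$$
on $H_2$, where the products are pointwise. Let $f_0$ act on a compact subsurface, and let $f_1$ and $f_2$ each act on an infinite row of copies of it. An infinite row absorbs one extra copy, so the two homomorphisms in each bracket are conjugate. Hence $(f_0)_*=0$. In degree $k$ we use $k$ rows.

### Results in infinite genus.

Let $S$ be an infinite-type surface without boundary, of genus $g_S$ and with $p_S$ punctures (isolated planar ends). Write $\mathrm{Map}_c(S)\subseteq\mathrm{Map}_f(S)\subseteq\mathrm{Map}(S)$ for the subgroups of classes supported on compact and on finite-type subsurfaces respectively. An end is *mixed* if both genus and punctures accumulate at it. The following is [PW, Theorem B], with fields replaced by $A$.

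**Theorem B.** *Let $g_S=\infty$.*

1. *For every compact subsurface $\Sigma\subset S$, the map $\mathrm{Map}(\Sigma)\to\mathrm{Map}(S)$ is zero on $H_*(-;A)$.*
2. *If $p_S=0$, then $\mathrm{Map}_f(S)\subset\mathrm{Map}(S)$ is zero on $H_*(-;A)$.*
3. *If $0<p_S<\infty$, then $\mathrm{Map}_c(S)\subset\mathrm{Map}(S)$ is non-zero on $H_2(-;\mathbb Z)$.*
4. *If $S$ has a mixed end, then $\mathrm{Map}_f(S)\subset\mathrm{Map}(S)$ is zero on $H_*(-;A)$.*

Following [PW], we use Harer stability to reduce to subsurfaces with one boundary circle. We do not need stability in the number of punctures.

For part (3), [PW] uses the Bödigheimer–Tillmann splitting and the homotopy type of homeomorphism groups of non-compact surfaces. Here it follows from writing a boundary twist as a product of commutators. Their argument also gives classes in all higher even degrees [PW, §8]. That supplement is not part of the theorem, and we do not reprove it.

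### Results in finite genus.

For completeness we also prove the remaining answers given in [PW, Theorems C–F].

**Theorem C.** *Let $g_S<\infty$.*

1. *Suppose that $g_S>0$, or that some finite set of at least four ends is preserved by every homeomorphism of $S$. Then $\mathrm{Map}(\Sigma)\to\mathrm{Map}(S)$ is non-zero on $H_*(-;\mathbb Z)$ for some compact $\Sigma\subset S$.*
2. *If $2\le p_S<\infty$, then $\mathrm{Map}_f(S)\subset\mathrm{Map}(S)$ is non-zero on $H_1(-;\mathbb Z)$.*
3. *Suppose that $g_S=0$, and that either $\mathrm{Ends}(S)$ is a countable ordinal interval $[0,\omega^\alpha]$ or $p_S\le1$. Then $\mathrm{Map}_f(S)\subset\mathrm{Map}(S)$ is zero on $H_*(-;A)$.*

### Outline.

Two standard facts are recalled in §1. The new argument is in §2, which ends with the proof of Theorem A. Theorem B is proved in §3 and §4, and Theorem C in §5.

## 1. Preliminaries on surfaces and supports

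Surfaces are connected, oriented and second countable. Mapping classes preserve orientation and fix the boundary pointwise. Subsurfaces are closed subsets, so their mapping classes extend by the identity. Boundaries are compact, except for the half-planes and star surfaces below. The Dehn twist about a curve $c$ is written $t_c$.

**Theorem 1.1** (Kerékjártó–Richards [Ri])**.** *A surface with compact boundary is determined up to homeomorphism by its genus, its number of boundary circles and the pair of spaces (ends, non-planar ends). The homeomorphism may be chosen to extend any orientation-preserving identification of the boundaries.*

**Lemma 1.2.** *Every class in $H_k(\mathrm{Map}_f(S);A)$ comes from $\mathrm{Map}(\Sigma)$ for some finite-type subsurface $\Sigma\subset S$.*

*Proof.* Any finite-type subsurface lies in one, $\Sigma$, each of whose boundary circles cuts off a piece of infinite type. To obtain it, join by bands the circles that face the same complementary component, and then add the finite-type components. Homology commutes with directed unions, so it suffices to show that $\mathrm{Map}(\Sigma)\to\mathrm{Map}(S)$ is injective for such $\Sigma$.

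We recall the standard reason. Put a base point on each boundary circle, and suppose that $\varphi\in\mathrm{Map}(\Sigma)$ becomes isotopic to the identity in $S$. The track of each base point centralises the fundamental group of the adjacent piece. This is a non-abelian subgroup of the free group $\pi_1(S)$, so the track is trivial. Thus $\varphi$ acts trivially on the fundamental groupoid of $S$ on these base points, and hence on that of $\Sigma$. By the Alexander method [FM, §2.3], $\varphi=1$. ∎

## 2. Modified diagonals and star surfaces

**Remark 2.1.** Absorbing one copy of a homeomorphism into infinitely many is Mather's idea [Ma], put into algebraic form in [BDH, Va, Be]. Those arguments climb one degree at a time using the Künneth formula. So do both of the proofs in [PW, §3], and this is why they need a field.

We replace that induction by Lemma 2.2, whose content is classical. It expresses the vanishing of a cross-effect [EM], and its alternating sum is the *modified diagonal* of Gross and Schoen [GS] (compare [OG, §2.2]). The arrangement of rays below is the one underlying Houghton's groups [Ho], and the shifts are those of [PV, AHLPS]. Our contribution is to combine them.

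**Lemma 2.2.** *Let $f_0,\dots,f_k\colon G\to\Gamma$ be homomorphisms whose images commute with one another. For $I\subseteq\{0,\dots,k\}$ put $f_I(g)=\prod_{i\in I}f_i(g)$. Then*
$$\sum_{I\subseteq\{0,\dots,k\}}(-1)^{|I|}(f_I)_*=0\qquad\text{on } H_k(G;A).$$

*Proof.* Let $X$ be a $K(G,1)$ complex with one vertex, and give $X^{k+1}$ the product CW structure. Let $p_I\colon X^{k+1}\to X^{k+1}$ be the cellular map that replaces the coordinates outside $I$ by the vertex.

A $k$-cell of $X^{k+1}$ is a product of $k+1$ cells, so one of its factors, say the $i$-th, is the vertex. On this cell $p_I$ and $p_{I\cup\{i\}}$ agree for every $I\not\ni i$. Hence $\sum_I(-1)^{|I|}p_I$ is zero on cellular $k$-chains, and therefore on $H_k(G^{k+1};A)$.

Finally, $f_I$ is the composite of the diagonal $G\to G^{k+1}$, the endomorphism induced by $p_I$, and the homomorphism $(g_0,\dots,g_k)\mapsto f_0(g_0)\cdots f_k(g_k)$. ∎

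**Definition 2.3.** Let $\Sigma$ be any surface whose boundary is one circle, and let $k\ge1$. In the closed upper half-plane $\mathbb H$, draw distinct straight rays $R_0,\dots,R_k$ going upwards from an interior point $o$. Take small disjoint discs of equal radius, centred at the points of the rays at integer distance from $o$. The *star surface* $\mathrm{St}_k(\Sigma)$ is obtained by replacing every disc with a copy of $\Sigma$. We identify $\Sigma$ with the copy at $o$. The other copies along $R_j$ form the *$j$-th arm*.

```
    arm 0     arm 1     arm 2
       Σ        Σ        Σ
          Σ     Σ     Σ
             Σ  Σ  Σ
                Σ
    ─────────────────────────
```

**Proposition 2.4.** *The map $\mathrm{Map}(\Sigma)\to\mathrm{Map}(\mathrm{St}_k(\Sigma))$ is zero on $H_k(-;A)$.*

*Proof.* Call this map $f_0$. For $1\le j\le k$, let $f_j(\varphi)$ act by $\varphi$ on every copy of $\Sigma$ in the $j$-th arm, and by the identity elsewhere. None of these acts on arm $0$. The homomorphisms $f_0,\dots,f_k$ have disjoint supports, so Lemma 2.2 gives
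$$\sum_{J\subseteq\{1,\dots,k\}}(-1)^{|J|}\big[(f_{J\cup\{0\}})_*-(f_J)_*\big]=0\qquad\text{on }H_k(\mathrm{Map}(\Sigma);A).\tag{2.1}$$

Suppose that $J\neq\varnothing$, and choose $j\in J$. The broken line $R_0\cup R_j$ has a strip neighbourhood that contains the discs on this line and misses all the others. Slide the strip one step from $R_0$ towards $R_j$, tapering to the identity at its edges. This gives a homeomorphism $s$ of $\mathrm{St}_k(\Sigma)$ that carries each copy of $\Sigma$ on the line identically onto the next, and fixes all other copies.

In particular, $s$ carries the central copy together with the $j$-th arm onto the $j$-th arm. Thus $sf_{J\cup\{0\}}s^{-1}=f_J$. Conjugation acts trivially on homology, so the bracket indexed by $J$ is zero.

Only the term $J=\varnothing$ remains in (2.1). It says that $(f_0)_*=(f_\varnothing)_*$, and $f_\varnothing$ is the trivial homomorphism. ∎

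*Proof of Theorem A.* Since $L$ has no punctures, its finite-type subsurfaces are compact. By Lemma 1.2, a class in $H_k(\mathrm{Map}_c(L);A)$ comes from a compact $\Sigma\subset L$, which we enlarge to have positive genus and one boundary circle.

Completing $\mathbb H$ to the plane embeds $\mathrm{St}_k(\Sigma)$ in a one-ended surface $L'$ of infinite genus. Theorem 1.1, applied to the complements of $\Sigma$, gives a homeomorphism $L'\cong L$ that is the identity on $\Sigma$. So $\mathrm{Map}(\Sigma)\to\mathrm{Map}(L)$ factors through the map of Proposition 2.4. ∎

## 3. Star surfaces inside other surfaces

**Proposition 3.1.** *Let $\Sigma\subset S$ be a subsurface with one boundary circle, and let $e$ be an end of $S$ that is not an end of $\Sigma$. Assume one of the following.*

* *(a) $\Sigma$ is compact and $e$ is non-planar.*
* *(b) $\Sigma$ has finite type and $e$ is mixed.*
* *(c) $g_S=0$, $\mathrm{Ends}(S)=[0,\omega^\alpha]$ and $e=\omega^\alpha$.*

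*Then $\mathrm{Map}(\Sigma)\to\mathrm{Map}(S)$ is zero on $H_k(-;A)$ for all $k\ge1$.*

*Proof.* Let $T$ be the closure of $S\smallsetminus\Sigma$, and cap it with a disc $D$. Choose a properly embedded ray in $T$ from $\partial D$ to $e$. A regular neighbourhood of $D$ and this ray is a half-plane. Identify it with $\mathbb H$ so that $D$ is the central disc, and carry out Definition 2.3 there.

The result is a surface $\Sigma\cup T'$ containing $\mathrm{St}_k(\Sigma)$ as a closed subset, where $T'$ is $T$ with a sequence of copies of $\Sigma$ inserted. By Proposition 2.4 it suffices to show that $T'\cong T$ relative to the boundary. We check the invariants in Theorem 1.1.

The genus is unchanged. The ends of $T'$ are those of $T$, together with a sequence of clopen copies of $\mathrm{Ends}(\Sigma)$ converging to $e$. The new ends are planar. The old ends keep their type, because either $e$ is already non-planar or $\Sigma$ is planar. It remains to compare the end-spaces.

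(a) No ends are added.

(b) Any new ends form a sequence of punctures converging to $e$, and $T$ already has such a sequence. Choose a bijection from the union of the two sequences onto the old one. Extended by the identity, it is a homeomorphism of end-spaces fixing the non-planar ends.

(c) Both end-spaces are countable, compact and metrisable, with $\alpha$-th derived set $\{e\}$. Every such space is homeomorphic to $[0,\omega^\alpha]$ by [MS]. ∎

To handle several boundary circles we use the following form of Harer stability. See [Wa, Theorem 1.1], and the introduction of that paper for the version in which punctures may be permuted.

**Theorem 3.2** ([Ha, Wa])**.** *Gluing a pair of pants along one boundary circle of a finite-type surface of genus $g$ induces an isomorphism on the integral homology of mapping class groups in degrees at most $2g/3$.*

*Proof of Theorem B(1), (2) and (4).* Let $\Sigma\subset S$ be compact, or of finite type if $S$ has a mixed end, and fix $k\ge1$. Adding handles from its complement, we may assume that $\Sigma$ has genus at least $3k/2$.

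Choose $\Sigma'\subseteq\Sigma$ with one boundary circle, containing all the genus and all the punctures of $\Sigma$. Then $\Sigma$ is obtained from $\Sigma'$ by gluing on pairs of pants as in Theorem 3.2. By universal coefficients, $H_k(\mathrm{Map}(\Sigma');A)\to H_k(\mathrm{Map}(\Sigma);A)$ is an isomorphism. Its composite with the map to $H_k(\mathrm{Map}(S);A)$ is zero by Proposition 3.1(a) or (b). Hence $\mathrm{Map}(\Sigma)\to\mathrm{Map}(S)$ is zero on $H_k(-;A)$.

This proves (1). By Lemma 1.2 it also proves (4) and (2), since finite-type subsurfaces are compact when $p_S=0$. ∎

## 4. A class detected by a boundary twist

We use the classical Euler class at the punctures.

*Proof of Theorem B(3).* Remove an open punctured disc around each of the $p=p_S$ punctures. This leaves a surface $S^\circ$ with boundary circles $c_1,\dots,c_p$, which we parametrise. Let $\Gamma$ be the group of isotopy classes of homeomorphisms of $S^\circ$ that permute these circles, respecting the parametrisations. Gluing the punctured discs back gives the capping sequence
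$$1\to\mathbb Z^p\to\Gamma\to\mathrm{Map}(S)\to1,$$
whose kernel has basis $t_{c_1},\dots,t_{c_p}$ (compare [FM, Proposition 3.19]).

Finite type plays no role in this sequence. Isotopy extension near the punctures shows that the map is onto and that the twists generate its kernel. They are independent because, with a base point on $c_i$, the twist $t_{c_i}$ acts on the non-abelian free group $\pi_1(S^\circ)$ as conjugation by $c_i$, while the other twists act trivially.

Conjugation in $\Gamma$ permutes the $t_{c_i}$. Identifying them all with one element $t$ therefore gives a central extension of $\mathrm{Map}(S)$ by $\langle t\rangle\cong\mathbb Z$. Let $\varepsilon\in H^2(\mathrm{Map}(S);\mathbb Z)$ be its class.

Take a compact $\Sigma\subset S^\circ$ of genus at least 3 with $c_1\subseteq\partial\Sigma$. The group $\mathrm{Map}(\Sigma)$ is perfect [Ko, §5], so $t_{c_1}=\prod_{i=1}^h[a_i,b_i]$ with $a_i,b_i\in\mathrm{Map}(\Sigma)$. In $\mathrm{Map}_c(S)$ this product is trivial, so the $a_i,b_i$ define a homomorphism from the genus-$h$ surface group to $\mathrm{Map}_c(S)$. The surface relator lifts to $t$ in the central extension. Hence $\varepsilon$ takes the value $\pm1$ on the image of the fundamental class in $H_2(\mathrm{Map}(S);\mathbb Z)$. ∎

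## 5. Surfaces of finite genus

### 5.1. Non-trivial classes.

The arguments in this subsection are those of [PW, §7] in condensed form.

*Proof of Theorem C(1).* Suppose that $g=g_S>0$. Let $\Sigma\subset S$ be compact of genus $g$ with one boundary circle. Filling in the ends of $S$ gives the closed surface $\Sigma_g$, and the composite
$$\mathrm{Map}(\Sigma)\to\mathrm{Map}(S)\to\mathrm{Map}(\Sigma_g)$$
is induced by capping with a disc. It is onto in homology up to degree $2g/3+1$ [Wa, Theorem 1.2]. The target has non-zero $H_1$ for $g\le2$ and non-zero $H_2$ for $g\ge3$ [Ko].

Suppose that $g_S=0$, and fill in all ends except the $n\ge4$ given ones. This maps $\mathrm{Map}(S)$ to the mapping class group of the $n$-punctured sphere. The abelianisation of that group is cyclic of order $(n-1)\gcd(2,n)>2$, generated by a half twist [FM, §5.1]. A Dehn twist in $S$ about a curve enclosing exactly two of the $n$ ends maps to twice the generator, which is non-zero. ∎

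*Proof of Theorem C(2).* A half twist exchanging two punctures lies in $\mathrm{Map}_f(S)$. It is detected by the sign of the permutation of the punctures. ∎

### 5.2. Vanishing in genus zero.

*Proof of Theorem C(3).* By Lemma 1.2, it suffices to consider one finite-type subsurface $\Sigma\subset S$.

If $\mathrm{Ends}(S)=[0,\omega^\alpha]$, add to $\Sigma$ every complementary component except the one containing the end $\omega^\alpha$. The result has one boundary circle, so Proposition 3.1(c) applies.

If $p_S\le1$, then $S$ is the complement of a Cantor set $C$ in the sphere or the plane. Here $\mathrm{Map}(\Sigma)$ is the product of a pure braid group and a free abelian group of boundary twists. The integral homology of a pure braid group is free abelian and is spanned by Cohen's "planetary" tori [Co, Si], each of which has fundamental group generated by twists about disjoint curves. It follows that $H_k(\mathrm{Map}(\Sigma);A)=H_k(\mathrm{Map}(\Sigma);\mathbb Z)\otimes A$, and that the integral group is spanned by the torus classes of $k$ twists about disjoint curves.

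Given such curves, choose one, $c$, bounding a disc $D$ that contains none of the others. The image of the torus class in $H_k(\mathrm{Map}(S))$ comes from the cross product $[t_c]\times[\mathbb Z^{k-1}]$ in the homology of $\mathrm{Map}(D\smallsetminus C)\times\mathbb Z^{k-1}$. So it is enough to show that $[t_c]=0$ in $H_1(\mathrm{Map}(D\smallsetminus C))$.

This is clear if $D\cap C=\varnothing$. Otherwise, cover $D\cap C$ by three disjoint discs in $D$, each meeting $C$ and with boundary missing $C$. The lantern relation [FM, §5.1] reads $t_c\,t_1t_2t_3=t_{12}t_{13}t_{23}$, where the subscripts list the discs enclosed. The six twists other than $t_c$ are conjugate in $\mathrm{Map}(D\smallsetminus C)$ by Theorem 1.1. Hence $[t_c]=0$. ∎

## References

[AHLPS] C. Abbott, H. Hoganson, M. Loving, P. Patel, R. Skipper, *A new construction of subgroups of big mapping class groups*, arXiv:2109.05976.

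[BDH] G. Baumslag, E. Dyer, A. Heller, *The topology of discrete groups*, J. Pure Appl. Algebra 16 (1980).

[Be] A. J. Berrick, *Universal groups, binate groups and acyclicity*, in Group Theory (Singapore, 1987), de Gruyter, 1989.

[Co] F. R. Cohen, *The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$*, in Lecture Notes in Math. 533, Springer, 1976.

[EM] S. Eilenberg, S. Mac Lane, *On the groups $H(\Pi,n)$, II*, Ann. of Math. 60 (1954).

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton Univ. Press, 2012.

[GS] B. Gross, C. Schoen, *The modified diagonal cycle on the triple product of a pointed curve*, Ann. Inst. Fourier 45 (1995).

[Ha] J. Harer, *Stability of the homology of the mapping class groups of orientable surfaces*, Ann. of Math. 121 (1985).

[Ho] C. H. Houghton, *The first cohomology of a group with permutation module coefficients*, Arch. Math. 31 (1978).

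[Ko] M. Korkmaz, *Low-dimensional homology groups of mapping class groups: a survey*, Turkish J. Math. 26 (2002).

[Ma] J. Mather, *The vanishing of the homology of certain groups of homeomorphisms*, Topology 10 (1971).

[MS] S. Mazurkiewicz, W. Sierpiński, *Contribution à la topologie des ensembles dénombrables*, Fund. Math. 1 (1920).

[MW] I. Madsen, M. Weiss, *The stable moduli space of Riemann surfaces: Mumford's conjecture*, Ann. of Math. 165 (2007).

[OG] K. O'Grady, *Computations with modified diagonals*, arXiv:1311.0757.

[PV] P. Patel, N. Vlamis, *Algebraic and topological properties of big mapping class groups*, Algebr. Geom. Topol. 18 (2018).

[PW] M. Palmer, X. Wu, *Compact and finite-type support in the homology of big mapping class groups*, J. London Math. Soc. 112 (2025), e70258; arXiv:2405.03512.

[Ri] I. Richards, *On the classification of noncompact surfaces*, Trans. Amer. Math. Soc. 106 (1963).

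[Si] D. Sinha, *The (non-equivariant) homology of the little disks operad*, arXiv:math/0610236.

[Va] K. Varadarajan, *Pseudo-mitotic groups*, J. Pure Appl. Algebra 37 (1985).

[Wa] N. Wahl, *Homological stability for mapping class groups of surfaces*, in Handbook of Moduli, Vol. III, 2013; arXiv:1006.4476.
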